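\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\op}{\operatorname}

\begin{document}
\title[2-row Springer fibres and reduced words]{2-row Springer fibres of type $\rm D$\\ and reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ehrig and Stroppel which describes the
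cohomology rings of the algebraic and the topological Springer fibre of Jordan
type $(k,k)$ in type $\rm D$. We encode flags as words whose letters are points
of a $2$-sphere, and let antipodal letters cancel. A computation with
$2\times2$ matrices shows that isotropy means that the word reduces to one of
the form $u_1u_1u_2u_2\cdots u_su_s$. The cohomology ring, the topological
model and the description of the irreducible components as iterated
$\mP^1$-bundles all follow from this criterion. No Springer theory, equivariant
cohomology, arc algebra or prior classification of components is used.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The geometry of 2-row Springer fibres for the even orthogonal group is governed
by cup diagrams decorated with dots. This was discovered by Ehrig and Stroppel,
\cite{ES}, following work of Fung and Khovanov in type $\rm A$, \cite{Fung},
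\cite{Khovanov}. The aim of this paper is to derive their two structure
theorems from one lemma in linear algebra, which also explains where the dots
come from.

Let $\beta$ be a non-degenerate symmetric bilinear form on a complex vector
space $V$ of dimension $2k$, and let $N\in\mathfrak{o}(V,\beta)$ be nilpotent.
The \emph{Springer fibre} $\cF_N$ is the projective variety of full flags
\[
0=F_0\subset F_1\subset\cdots\subset F_{2k}=V
\quad\text{with}\quad F_i^\perp=F_{2k-i},\quad NF_i\subset F_{i-1}.
\]
We assume that $N$ has exactly two Jordan blocks, of sizes $\la_1\geq\la_2$.
The first theorem concerns the irreducible components.

\begin{introthm}[{\cite[Theorem A]{ES}}]\label{thmA}
The irreducible components $Y_a$ of $\cF_N$ are indexed by the decorated cup
diagrams $a$ on $k$ vertices with $\lfloor\la_2/2\rfloor$ cups, compatibly with
their labelling by domino tableaux. Each $Y_a$ is an iterated
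$\mP^1(\mC)$-bundle with one step for each cup of $a$. In particular all
components are smooth of dimension $\lfloor\la_2/2\rfloor$.
\end{introthm}

(The dimension is misprinted as $\la_2$ in the introduction of the arXiv
version of \cite{ES}; its Section 6 has the value above.) For Jordan type
$(k,k)$, each diagram $a$ also determines a product of spheres
$S_a\subset(\mathbb{S}^2)^k$, and the union $\widetilde S$ of these is the
\emph{topological Springer fibre}. The definitions are recalled in
Section~\ref{sec:top}. Write $H$ for cohomology with complex coefficients. For
$I\subset\{1,\ldots,k\}$ let $I^c$ be the complement and
$x_I=\prod_{i\in I}x_i$. The main result of \cite{ES} is the following.

\begin{introthm}[{\cite[Theorem B]{ES}}]\label{thmB}
If $N$ has Jordan type $(k,k)$, there are isomorphisms of graded rings
\[
H(\widetilde S)\;\cong\;H(\cF_N)\;\cong\;A\oplus A,\qquad
A=\mC[x_1,\ldots,x_k]\big/\bigl\langle x_i^2,\;y_I\bigr\rangle .
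\]
Here $\deg x_i=2$, the set $I$ runs through the subsets of size
$\lceil k/2\rceil$, and $y_I=x_I-x_{I^c}$ for even $k$, whereas $y_I=x_I$ for
odd $k$.
\end{introthm}

The original proof computes $H(\cF_N)$ from the Kumar--Procesi description of
equivariant cohomology, \cite{KP}, after checking its hypothesis by means of
\cite{HS} and the Spaltenstein--van Leeuwen classification of components,
\cite{Spaltenstein}, \cite{vL}. The comparison with $\widetilde S$ passes
through the centre of the type $\rm D$ arc algebra, determined in \cite{ES2}.
Later Wilbert, \cite{Wilbert}, proved the conjecture from \cite{ES} that
$\widetilde S$ and $\cF_N$ are homeomorphic. He identifies each $S_a$ with a
component by a nested induction, and uses the classification to see that no
component is missing. Stroppel and Wilbert, \cite{SWi}, then constructed a
diagrammatic basis of the homology, showed that the homology embeds into that of
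$(\mathbb{S}^2)^k$, and obtained presentations for $\la_1\neq\la_2$. Im, Lai and
Wilbert, \cite{ILW}, found equations for the components and reproved their
bundle structure by an induction with several cases.

Our approach is to describe the whole fibre at once. Regard a point of
$(\mathbb{S}^2)^k$ as a word of length $k$, in which adjacent antipodal letters
may be cancelled. Call a word \emph{doubled} if it has the form
$u_1u_1u_2u_2\cdots u_su_s$. To $\la=(\la_1,\la_2)$ we attach a fixed word $t$,
see \eqref{tail}. For $\la=(k,k)$ it is empty if $k$ is even and a single letter
if $k$ is odd.

\begin{introthm}\label{thmC}
The Springer fibre $\cF_N$ is homeomorphic to
\[
X_\la=\{w\in(\mathbb{S}^2)^k\mid wt\text{ reduces to a doubled word}\}.
\]
For $\la=(k,k)$ this space is homeomorphic to $\widetilde S$.
\end{introthm}

A cup diagram is now just the record of a reduction. Undotted cups join the
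letters which cancel, and dotted cups join the equal letters which remain.
Theorem~\ref{thmB} follows from two short estimates. Reducing words from right
to left cuts $X_{(k,k)}$ into $2^k$ cells, and inserting one cup at a time shows
that $2^k$ explicit cohomology classes are linearly independent.

Several ingredients are known. Our coordinates on chains of lattices are those
of Cautis and Kamnitzer, \cite[Theorem 2.1]{CK}, written by means of the
classical factorization of polynomial unitary loops into factors of degree one,
see \cite{PS}, \cite{BJ}. The idea of using these coordinates to compare
algebraic and topological Springer fibres is due to Wehrli, \cite{Wehrli}, and
Russell and Tymoczko, \cite{RT}, in type $\rm A$, and to Wilbert in type
$\rm D$. Computing cohomology by restriction from $(\mathbb{S}^2)^k$ follows
\cite{RT} and \cite{SWi}. Our cells are analogues of the attracting cells
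studied in type $\rm A$ in \cite{SWe}. What appears to be new is the treatment
of the bilinear form through the substitution $z\mapsto-z$ (Lemma~\ref{key}),
the resulting criterion, and the two estimates drawn from it.

Apart from textbook algebra and topology we use only the classification of
nilpotent orbits, \cite[Section 5.1]{CM}: nilpotent elements of
$\mathfrak{o}(V,\beta)$ are conjugate under $O(V,\beta)$ if and only if they
have the same Jordan type, and the types which occur are those in which each
even part has even multiplicity.

\subsection*{Organization of the paper}
In Section~\ref{sec:alg} we identify $\cF_N$ with $X_\la$.
Section~\ref{sec:top} brings in the cup diagrams, completes the proof of
Theorem~\ref{thmC} and constructs the cells. Theorem~\ref{thmA} is proved in
Section~\ref{sec:comp} and Theorem~\ref{thmB} in Section~\ref{sec:coh}. These
last two sections are independent of each other.

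\section{Algebraic Springer fibre}\label{sec:alg}

\subsubsection*{Conventions}
Matrices act on row vectors from the right. Let $S=\mP^1(\mC)$ be the space of
lines in $\mC^2$. For $u\in S$ let $\bar u$ be the orthogonal line for the
standard hermitian product. Thus $S$ is a $2$-sphere with antipodal map
$u\mapsto\bar u$. Fix $p,q\in S$ with $q\neq p,\bar p$.

Put $r=k-2\lfloor\la_2/2\rfloor$, and note that $k+r$ is even. Since the two
parts of $\la$ are equal or both odd, we have $\la=(k,k)$ if $r=0$ and
$\la=(k+r-1,k-r+1)$ if $r\geq1$.

\subsection{Words}
A \emph{word} is a finite sequence of points of $S$. A \emph{cancellation}
deletes a subword $u\bar u$, and a word is \emph{reduced} if it admits no
cancellation. Words up to cancellation form a free group, with one generator
for each antipodal pair, so every word has a unique reduced form.

The classes of doubled words form a subgroup $\Gamma$. In a doubled word, a
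cancellation can only occur in the middle of two consecutive blocks
$uu\,\bar u\bar u$, and a second cancellation then removes the rest of both
blocks. Hence
\begin{equation}\label{doubled}
\parbox{0.85\textwidth}{the reduced form of a doubled word is doubled, and it
is reached after an even number of cancellations.}
\end{equation}
So a word lies in $\Gamma$ if and only if its reduced form is doubled. We set
\begin{equation}\label{tail}
t=\begin{cases}\text{the empty word}&\text{if }r=0,\\
q^{r-1}p&\text{if }r\geq1,\end{cases}
\qquad X_\la=\{w\in S^k\mid wt\in\Gamma\}.
\end{equation}

\subsection{Lattices}
Let $R=\mC[z]$ and $K=\mC[z,z^{-1}]$. On $K^2$ consider the involution
$(\sigma v)(z)=v(-z)$ and the $\mC$-bilinear form
\[
\beta(v,v')=\op{Res}_{z=0}\det\bigl(v(z),v'(-z)\bigr).
\]
Exchanging the rows and substituting $-z$ for $z$ each change the sign of the
residue, so $\beta$ is symmetric. Clearly $\beta(zv,v')=-\beta(v,zv')$.

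A \emph{lattice} is a subspace $L=R^2G$ with $G\in\op{GL}_2(K)$. Its
\emph{degree} is the integer $d$ with $\det G=cz^d$, $c\in\mC^*$. We have
\begin{equation}\label{perp}
L^\perp=z^{-d}\sigma L,\qquad\text{and hence}\qquad L^{\perp\perp}=L.
\end{equation}
Indeed, if $\sigma v'=yG$ then $\beta(xG,v')=c\op{Res}z^d\det(x,y)$, and this
vanishes for all $x\in R^2$ exactly when $z^dy\in R^2$.

For $u\in S$ let $P_u$ be the orthogonal projection onto $u$, and put
\[
g_u(z)=P_u+zP_{\bar u},\qquad \rho_u=P_u-P_{\bar u}.
\]
Then $R^2g_u=u+zR^2$ and $\det g_u=z$. Moreover
\begin{equation}\label{rules}
g_ug_{\bar u}=z,\qquad g_ug_u=P_u+z^2P_{\bar u},\qquad g_u(-z)=\rho_u\,g_u(z).
\end{equation}
For a word $w=w_1\cdots w_n$ let $g_w=g_{w_1}\cdots g_{w_n}$. By \eqref{rules},
a cancellation changes $g_w$ only by a factor $z$, and $g_w(-z)=g_w(z)$ if $w$
is doubled.

\begin{definition}\label{normalform}
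A \emph{normal form} of a word $w$ is a word $y_1\cdots y_n\gamma$ in the same
class such that $\gamma$ is doubled, $y_1\cdots y_n$ is reduced, and
$y_{n-1}\neq y_n$ in case $n\geq2$. Its \emph{defect} is $\delta=\max(n-1,0)$.
\end{definition}

Every word has a normal form: reduce it, and then split off pairs of equal
letters from the right end for as long as possible. The next lemma is the only
matrix computation we need.

\begin{lemma}\label{key}
Let $w$ have a normal form of defect $\delta$, and let $L=z^sR^2g_w$ for an
integer $s$. Then $L$ has an $R$-basis $v_1,v_2$ such that
$z^{-\delta}v_1,z^{\delta}v_2$ is an $R$-basis of $\sigma L$. In particular,
for $w$ of even length,
\begin{equation}\label{criterion}
\sigma L=L\quad\Longleftrightarrow\quad w\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
By the Smith normal form it suffices to show that
$Q=z^\delta g_w(-z)g_w(z)^{-1}$ is a polynomial matrix with elementary divisors
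$1,z^{2\delta}$. As $\det Q=\pm z^{2\delta}$, we only need that $Q$ is
polynomial and $Q(0)\neq0$.

Passing to the normal form changes $Q$ at most by a sign, and the factor
$g_\gamma$ drops out. Thus $Q=\pm1$ if $n=0$ and $Q=\pm\rho_{y_1}$ if $n=1$. For
$n\geq2$ the rules \eqref{rules} give
\begin{align*}
\pm Q&=g_{y_1}(-z)\cdots g_{y_\delta}(-z)\;\rho_{y_n}\;
g_{\bar y_\delta}(z)\cdots g_{\bar y_1}(z),\\
\pm Q(0)&=P_{y_1}\cdots P_{y_\delta}\;\rho_{y_n}\;
P_{\bar y_\delta}\cdots P_{\bar y_1}.
\end{align*}
A product of matrices of rank one is non-zero as soon as any two consecutive
factors have a non-zero product. Now $P_uP_v=0$ only if $v=\bar u$, which does
not occur here since $y_1\cdots y_n$ is reduced. In the middle,
$(P_{y_\delta}\rho_{y_n})P_{\bar y_\delta}=0$ only if $y_\delta=y_{n-1}$ is an
eigenline of $\rho_{y_n}$, that is $y_{n-1}\in\{y_n,\bar y_n\}$. This is
excluded as well. So $Q(0)\neq0$.

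Finally, if $w\in\Gamma$ we can take $n=0$, so $\sigma L=L$. Conversely, if
$\sigma L=L$ then $\delta=0$. For $w$ of even length $n$ is even, so $n=0$ and
$w\in\Gamma$.
\end{proof}

\subsection{Flags as words}
Consider the lattice $\Lambda=z^{-(k+r)/2}R^2g_t$ of degree $-k$. The word $t$
is in normal form, with defect $\delta=\max(r-1,0)$. By \eqref{perp} and
Lemma~\ref{key} we have $\Lambda^\perp=z^k\sigma\Lambda\subset\Lambda$, and $z$
acts on $\Lambda/\Lambda^\perp$ with Jordan type $(k+\delta,k-\delta)=\la$. The
form induced by $\beta$ on this quotient is non-degenerate. By the
classification of nilpotent orbits we may therefore assume that
\[
V=\Lambda/\Lambda^\perp,\qquad N=\text{multiplication by }z.
\]

Let $Z$ be the projective variety of chains of subspaces
\[
M_0\subset M_1\subset\cdots\subset M_k=\Lambda,\qquad
\dim M_i/M_{i-1}=1,\qquad zM_i\subset M_{i-1},
\]
viewed as partial flags in $\Lambda/z^k\Lambda$. Taking for $M_i$ the preimage
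of $F_{k+i}$ identifies $\cF_N$ with the subvariety of $Z$ on which
$M_0^\perp=M_0$. Indeed, this equation forces $\Lambda^\perp\subset M_0$, and
the flag is recovered as $F_{k+i}=M_i/\Lambda^\perp$,
$F_{k-i}=M_i^\perp/\Lambda^\perp$.

\begin{prop}\label{homeo}
The formula
\begin{equation}\label{phi}
M_i=z^{-(k+r)/2}R^2\,g_{w_{i+1}\cdots w_kt}\qquad(0\leq i\leq k)
\end{equation}
defines a homeomorphism $\phi\colon S^k\to Z$, and $\phi(X_\la)=\cF_N$.
\end{prop}

\begin{proof}
If $M_i=R^2G$, the possible $M_{i-1}$ correspond to the lines $u$ in
$M_i/zM_i\cong\mC^2$, namely $M_{i-1}=(u+zR^2)G=R^2g_uG$. So $\phi$ is a
continuous bijection of compact Hausdorff spaces, hence a homeomorphism. The
lattice $M_0$ has degree $0$, so $M_0^\perp=\sigma M_0$ by \eqref{perp}. By
\eqref{criterion} this equals $M_0$ if and only if $wt\in\Gamma$.
\end{proof}

\begin{remark}
The picture behind this argument is the tree of lattices up to scaling,
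\cite[Chapter II]{Serre}. A point of $Z$ is a walk of length $k$ starting at
$\Lambda$, and it lies in $\cF_N$ when it ends in the subtree fixed by $\sigma$.
We will not need this language.
\end{remark}

\section{Diagram combinatorics and topological Springer fibre}\label{sec:top}

\subsection{Cup diagrams}
A \emph{cup diagram} consists of vertices $1,\ldots,k$ on a horizontal line and
non-crossing arcs below it, such that each vertex lies on exactly one arc. An
arc is either a \emph{cup} joining two vertices or a \emph{ray} running down
from one vertex. An arc may carry one \emph{dot} provided it can be reached from
the left, that is, it is not nested in a cup and has no ray to its left. Let
$\mB_\la$ be the set of cup diagrams on $k$ vertices with $r$ rays, and hence
with $\lfloor\la_2/2\rfloor$ cups.

The \emph{closure} $\hat a$ of $a\in\mB_\la$ is obtained by bending the rays to
the right until they end at new vertices $k+1,\ldots,k+r$, keeping all dots. The
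closures are exactly the cup diagrams on $k+r$ vertices which have no rays and
in which no cup joins two new vertices. The \emph{sign} of $a$ is $+1$ or $-1$
according as $\hat a$ has an even or odd number of undotted cups. Adding or
removing the dot on the arc through vertex $1$ reverses the sign.

\begin{definition}\label{Ta}
For $a\in\mB_\la$ let $T_a\subset S^k$ be the set of words $w$ such that the
letters of $wt$ at the two ends of a cup of $\hat a$ are antipodal if the cup is
undotted and equal if it is dotted.
\end{definition}

The letters at the right ends of the cups of $a$ are free coordinates on $T_a$,
so $T_a$ is a product of $\lfloor\la_2/2\rfloor$ spheres. The letter at the
leftmost ray is $p$ if that ray is dotted and $\bar p$ if it is not, and the
other rays carry $\bar q$. In particular $T_a$ determines $a$. (Up to
conventions, these are the sets used in \cite{Wilbert}.)

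\begin{lemma}\label{union}
We have $X_\la=\bigcup_{a\in\mB_\la}T_a$. Moreover $X_\la$ is the disjoint union
of the closed sets $X_\la^{+}$ and $X_\la^{-}$, where $X_\la^\eta$ is the union
of the $T_a$ with $a$ of sign $\eta$.
\end{lemma}

\begin{proof}
Let $w\in T_a$. Since dotted cups are never nested, we can cancel the letters of
$wt$ along the undotted cups of $\hat a$, innermost first. A doubled word
remains, so $w\in X_\la$. By \eqref{doubled}, the sign of $a$ is $(-1)^c$, where
$c$ is the number of cancellations needed to reduce $wt$. It is therefore
determined by $w$, which proves the disjointness.

Conversely let $w\in X_\la$. Reduce $wt$, join each cancelled pair by an
undotted cup, and join the two letters of each remaining block by a dotted cup.
The result is a cup diagram without rays, whose relations are satisfied by $wt$.
Suppose that $r\geq1$. As $q\neq p,\bar p$, the final letter $p$ of $t$ is
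joined to a letter of $w$. A cup joining two letters $q$ of $t$ would thus be
nested and dotted, which is impossible. So in all cases the diagram is a closure
$\hat a$, and $w\in T_a$.
\end{proof}

\subsection{The topological Springer fibre}
For the rest of this section let $\la=(k,k)$, and write $X_k$, $\mB_k$ for
$X_\la$, $\mB_\la$. The subset $S_a\subset S^k$ of \cite[Section 4.1]{ES} is
defined by asking that the coordinates at the ends of an undotted cup be equal,
that those at the ends of a dotted cup be antipodal, and that the coordinate at
a ray be $p$ or $\bar p$ according as the ray is undotted or dotted. One puts
$\widetilde S=\bigcup_{a\in\mB_k}S_a$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first claim is Proposition~\ref{homeo}. For the second, apply the antipodal
map to all coordinates of odd index. The ends of a cup have different parity,
and the ray, if there is one, sits at an odd vertex. So this homeomorphism of
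$S^k$ carries $S_a$ to $T_a$, and by Lemma~\ref{union} it carries $\widetilde S$
to $X_k$.
\end{proof}

\begin{ex}
For $k=3$ we have $t=p$. The space $X_3^+$ consists of the words
$u\bar u\bar p$, $\bar pu\bar u$ and $uup$ with $u\in S$. These form a chain of
three spheres, the middle one meeting the others in $\bar pp\bar p$ and
$\bar p\bar pp$. Replacing the first letter by its antipode gives $X_3^-$.
\end{ex}

\subsection{The cell decomposition}
The following is the first of our two estimates.

\begin{prop}\label{cells}
We have $\dim H(X_k)\leq2^k$.
\end{prop}

\begin{proof}
Since $pp\in\Gamma$, we may replace $t$ by $p^{k+2}$ in the definition of $X_k$.
So put $w_i=p$ for $k<i\leq2k+2$, and reduce $w_1\cdots w_{2k+2}$ from right to
left. For $i\leq k+1$ let $\ell_i(w)$ be the length of the reduced form of
$w_i\cdots w_{2k+2}$. Then $\ell_{k+1}=k+2$ and $\ell_i=\ell_{i+1}\pm1$. This
leaves $2^k$ possible sequences $\ell$, all with positive entries. Let $C_\ell$
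be the set of $w\in X_k$ with sequence $\ell$.

The positions of the letters which remain after each step depend only on $\ell$.
For $i\leq k$ let $n(i)>i$ be the position of the leftmost letter that remains
of $w_{i+1}\cdots w_{2k+2}$. The final reduced word has even length. It is
doubled if and only if its second, fourth, \dots\ letters, counted from the
right, equal their right neighbours. For the letters of $p^{k+2}$ this is
automatic. Hence $C_\ell\subset S^k$ is defined by one condition for each
$i\leq k$:
\begin{enumerate}[(C1)]
\item $w_i=\bar w_{n(i)}$ if $\ell_i<\ell_{i+1}$;
\item $w_i=w_{n(i)}$ if the letter at position $i$ is never cancelled and
$\ell_i$ is even;
\item $w_i\neq\bar w_{n(i)}$ in all other cases.
\end{enumerate}
Choose $w_k,w_{k-1},\ldots,w_1$ in this order. Each letter is either a
continuous function of the previous ones, or it ranges over $S$ minus one point
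which depends continuously on them. The second kind of step is a fibre bundle
with fibre $\mR^2$, and bundles over euclidean spaces are trivial. So $C_\ell$
is homeomorphic to a euclidean space.

Each $\ell_i$ is lower semicontinuous. Indeed, $\ell_i(w)\leq s$ means that one
of finitely many patterns of cancellations can be carried out, and each pattern
is a closed condition. Therefore the sets
$X^{s}=\{w\in X_k\mid\sum_i\ell_i(w)\leq s\}$ are closed. On
$X^s\setminus X^{s-1}$ the sum is constant, so each $\ell_i$ is locally constant
there, and $X^s\setminus X^{s-1}$ is a topological disjoint union of sets
$C_\ell$. The exact sequences for cohomology with compact supports
\[
\cdots\to H^j_c(X^s\setminus X^{s-1})\to H^j_c(X^s)\to H^j_c(X^{s-1})\to\cdots
\]
give $\dim H_c(X_k)\leq\sum_\ell\dim H_c(C_\ell)=2^k$. Finally
$H_c(X_k)=H(X_k)$, as $X_k$ is homeomorphic to a projective variety.
\end{proof}

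\section{Irreducible components of the algebraic Springer fibre}\label{sec:comp}

In this section $\la$ is again arbitrary. For $a\in\mB_\la$ put $Y_a=\phi(T_a)$.
Theorem~\ref{thmA} is the combination of the next two propositions.

\subsection{Components as iterated bundles}
Let $Z_i$ be the variety of partial chains $M_i\subset\cdots\subset M_k$, and
let $Y_{a,i}$ be the image of $Y_a$ in $Z_i$. Thus $Y_{a,0}=Y_a$, and $Y_{a,k}$
is a point.

\begin{prop}\label{tower}
Each $Y_{a,i}$ is a closed subvariety of $Z_i$. The map $Y_{a,i-1}\to Y_{a,i}$
is the projectivization of an algebraic vector bundle of rank two if $i$ is the
right end of a cup of $a$, and an isomorphism otherwise. The $Y_a$ are the
irreducible components of $\cF_N$.
\end{prop}

\begin{proof}
In the coordinates \eqref{phi}, the set $Y_{a,i}$ is defined by those relations
of $T_a$ which involve only $w_{i+1},\ldots,w_k$. We argue by descending
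induction on $i$. Let $E$ be the vector bundle $M_i/zM_i$ on $Y_{a,i}$, so that
$Y_{a,i-1}$ is a subset of $\mP(E)\subset Z_{i-1}$. If $i$ is the right end of a
cup, then $w_i$ is free and $Y_{a,i-1}=\mP(E)$. In the three other cases we show
that $Y_{a,i-1}$ is an algebraic section of $\mP(E)$.

If $i$ lies on a ray, all cups to its right are undotted and cancel. So
$M_{i-1}$ is constant. If $i$ is the left end of an undotted cup $(i,j)$, then
$w_i\cdots w_j$ cancels completely, and $M_{i-1}=z^{(j-i+1)/2}M_j$.

Let $i$ be the left end of a dotted cup $(i,j)$. Cancelling along undotted cups
turns $w_{i+1}\cdots w_kt$ into $w_j\gamma$ with $\gamma$ doubled. Hence
$M_i=R^2G$ and $M_{i-1}=R^2g_{w_i}G$, where $G=z^sg_{w_j}g_\gamma$ and $s$
depends only on $a$ and $i$. By \eqref{rules} we have
$G(-z)=(-1)^s\rho_{w_j}G(z)$. So $\sigma$ preserves $M_i$ and induces an
algebraic involution of $E$, with matrix $(-1)^s\rho_{w_j}$ in the basis given
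by the rows of $G$. The relation $w_i=w_j$ says that $M_{i-1}/zM_i$ is the
eigenline for the eigenvalue $(-1)^s$. These eigenlines form an algebraic
subbundle of $E$.

Thus the $Y_a$ are smooth irreducible closed subvarieties of dimension
$\lfloor\la_2/2\rfloor$. They are pairwise distinct, and they cover $\cF_N$ by
Proposition~\ref{homeo} and Lemma~\ref{union}. So they are the irreducible
components.
\end{proof}

In the free coordinates of $T_a$, all maps in this tower are projections of
products of spheres. In particular $Y_a$ is also an iterated fibre bundle of
base type $(\mP^1(\mC),\ldots,\mP^1(\mC))$ in the sense of
\cite[Section 6]{ES}. The equation for undotted cups is Fung's, \cite{Fung}.
Equations for dotted cups were first given, in another form, in \cite{ILW}.

\subsection{Domino tableaux}
We now compare with the traditional labels, \cite{Spaltenstein}, \cite{vL}. The
tableau of a component records the Jordan types of $N$ on $F_{k+i}/F_{k-i}$ for
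a generic flag in it: the domino numbered $i$ is the difference between the
types for $i$ and $i-1$.

\begin{prop}\label{dominoes}
In the tableau of $Y_a$, the domino $i$ is vertical if $i$ is an end of a cup of
$\hat a$ which is not nested. If $i$ is the left, respectively right, end of a
nested cup of $\hat a$, the domino is horizontal and lies in the first,
respectively second, row.
\end{prop}

\begin{proof}
Suppose that exactly $h_i$ cups of $\hat a$ join a vertex $\leq i$ to a vertex
$>i$. For $w\in T_a$, the word $w_{i+1}\cdots w_kt$ cancels to
$y_1\cdots y_{h_i}\gamma$, where $\gamma$ is doubled and the $y$'s are the
letters at the right ends of these cups. They are distinct free coordinates,
possibly followed by a final segment of $t$. On a dense open subset of $T_a$
this is therefore a normal form, of defect $\delta_i=\max(h_i-1,0)$. Since $M_i$
has degree $-i$, formula \eqref{perp} and Lemma~\ref{key} show that
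$F_{k+i}/F_{k-i}=M_i/M_i^\perp$ has Jordan type $(i+\delta_i,i-\delta_i)$.
Finally $\delta_i-\delta_{i-1}$ equals $0$, $1$ and $-1$ in the three cases of
the statement.
\end{proof}

This is the rule by which tableaux and cup diagrams are matched in
\cite[Section 5]{ES}. Components with the same tableau are told apart there by
signs on the vertical dominoes in odd columns. These dominoes belong to the left
ends of the cups of $\hat a$ which are not nested, hence to the arcs of $a$
which may carry a dot. We read a dot as a minus sign. Any other naming of the
components with a given tableau changes only the dots, and not the cups.

\section{Cohomology of algebraic and topological Springer fibre}\label{sec:coh}

Let $\la=(k,k)$. We have $H(S^k)=\mC[x_1,\ldots,x_k]/\langle x_i^2\rangle$,
where $x_i$ is the pull-back of a fixed generator $x$ of $H^2(S)$ from the
$i$th factor. The antipodal map sends $x$ to $-x$. So after restriction to $T_a$
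we have
\begin{equation}\label{restrict}
\begin{aligned}
x_j&=-x_i&&\text{for an undotted cup }(i,j),\\
x_j&=x_i&&\text{for a dotted cup }(i,j),\\
x_i&=0&&\text{for a ray at }i.
\end{aligned}
\end{equation}
For $\eta=\pm1$ let $U_k^\eta\subset H(S^k)$ be the graded subspace
\[
U_k^\eta=\Bigl\{\sum_{|I|\leq k/2}c_Ix_I\;\Big|\;
c_{I^c}=\eta c_I\text{ whenever }|I|=k/2\Bigr\}.
\]
It has dimension $2^{k-1}$ for $k\geq1$. We also allow $k=0$, where $\mB_0$
consists of the empty diagram, of sign $+1$, and $U_0^-=0$. Here is the second
estimate.

\begin{prop}\label{independent}
If $f\in U_k^\eta$ vanishes on $T_a$ for all $a\in\mB_k$ of sign $\eta$, then
$f=0$.
\end{prop}

\begin{proof}
We may assume that $f=\sum_{|I|=d}c_Ix_I$ is homogeneous, and use induction on
$d$. The case $d=0$ is clear, since diagrams of sign $\eta$ exist whenever
$U_k^\eta\neq0$. Let $d\geq1$, so that $k\geq2$.

Fix $1\leq i<k$, and let $b\in\mB_{k-2}$ have sign $-\eta$. Inserting an
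undotted cup $(i,i+1)$ into $b$ gives a diagram $a$ of sign $\eta$, with
$T_a\cong S\times T_b$. On this product $x_i=x$ and $x_{i+1}=-x$. By the
K\"unneth formula, the coefficient of $x$ in $f$, namely
\[
f_i=\sum_J\bigl(c_{J\cup\{i\}}-c_{J\cup\{i+1\}}\bigr)x_J,
\]
vanishes on $T_b$. Here $J$ runs through the subsets of size $d-1$ of the other
$k-2$ vertices. If $d=k/2$, replacing $J$ by its complement among these vertices
multiplies the coefficient by $-\eta$. So in all cases
$f_i\in U_{k-2}^{-\eta}$, and $f_i=0$ by induction. Thus $c_I$ is invariant
under all adjacent transpositions, and all $c_I$ are equal to one number $c$.

If $d=k/2$ and $\eta=-1$, then $c=-c$ and we are done. Otherwise let
$b\in\mB_{k-2}$ have sign $\eta$, and place a dotted cup $(1,2)$ to its left.
The new diagram has sign $\eta$, and now $x_1=x_2=x$. The coefficient of $x$ in
$f$ is $2c\sum_Jx_J$. It lies in $U_{k-2}^\eta$ and vanishes on all these $T_b$,
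so $c=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmC} and Lemma~\ref{union} we have
\[
H(\widetilde S)\cong H(\cF_N)\cong H(X_k)=H(X_k^+)\oplus H(X_k^-).
\]
For each $\eta$ consider the restriction maps
\begin{equation}\label{twomaps}
U_k^\eta\longrightarrow H(X_k^\eta)\longrightarrow
\bigoplus_{a\text{ of sign }\eta}H(T_a).
\end{equation}
The composite is injective by Proposition~\ref{independent}, so
$\dim H(X_k^\eta)\geq2^{k-1}$. By Proposition~\ref{cells} equality holds for
both signs. Hence the first map in \eqref{twomaps} is bijective and the second
is injective.

For $|I|=\lceil k/2\rceil$ put $y_I^\eta=x_I$ if $k$ is odd and
$y_I^\eta=x_I-\eta x_{I^c}$ if $k$ is even. We claim that $y_I^\eta$ vanishes on
$T_a$ whenever $a$ has sign $\eta$. For odd $k$ its degree exceeds the real
dimension $k-1$ of $T_a$. For even $k$ we use \eqref{restrict}. If $I$ contains
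exactly one end of each cup, then $x_{I^c}=\eta x_I$ on $T_a$. If not, each of
$I$ and $I^c$ contains both ends of some cup, and both monomials vanish. This
proves the claim. Since the second map in \eqref{twomaps} is injective,
restriction induces a homomorphism of graded rings
\[
A^\eta:=\mC[x_1,\ldots,x_k]/\langle x_i^2,\,y_I^\eta\rangle
\longrightarrow H(X_k^\eta).
\]

The ring $A^\eta$ is spanned by the image of $U_k^\eta$. For odd $k$ this is
clear. For even $k$ and $|I|=k/2$ we have $2x_I=x_I+\eta x_{I^c}$ in $A^\eta$,
and $x_ix_I=\eta x_ix_{I^c}=0$ for $i\notin I$. As $U_k^\eta$ maps bijectively
onto $H(X_k^\eta)$, it follows that $A^\eta\cong H(X_k^\eta)$. Finally $A^+=A$,
and the substitution $x_1\mapsto-x_1$ gives $A^-\cong A$.
\end{proof}

\begin{remark}
In this section we divided only by $2$, and Proposition~\ref{cells} holds with
coefficients in any field. So Theorem~\ref{thmB} is valid over every field of
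characteristic different from $2$.
\end{remark}

\end{document}
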